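\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\mc}[2]{\left(\!\!\binom{#1}{#2}\!\!\right)}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Act}{Act}

\begin{document}

\title{Multiplicity sequences of edge ideals and interlace polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

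\begin{abstract}
We determine the $j$-multiplicity, and the entire Achilles--Manaresi multiplicity sequence, of the edge ideal of every graph. The sequence is the list of coefficients of an interlace polynomial, and each of its terms counts an explicit family of sets of nodes. This follows from an identity that recovers the distribution of the fractional matching number over all integer node capacities from the capacities $0$ and $1$ alone. The same identity gives subtraction-free formulas for the Hilbert functions of the integral closures of all powers of an edge ideal, and for the Ehrhart polynomial of every edge polytope, bipartite or not.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Rees, the Hilbert--Samuel multiplicity detects integral dependence of zero-dimensional ideals. For an arbitrary ideal $I$ in a local ring of dimension $n$, Achilles and Manaresi defined first the $j$-multiplicity $j(I)$ \cite{AM1} and then a sequence $c_0(I),\dots,c_n(I)$ beginning with $c_0(I)=j(I)$ \cite{AM2}. Polini, Trung, Ulrich and Validashti proved that Rees's theorem extends to all ideals once the multiplicity is replaced by this sequence \cite{PTUV}. These numbers are difficult to compute. For monomial ideals, Jeffries and Monta\~no expressed $j(I)$ as a volume \cite{JM}, and Das, Monta\~no and Sivakumar recently expressed all the $c_i(I)$ through mixed volumes \cite{DMS}. Alilooee, Soprunov and Validashti \cite{ASV} set out to understand what generalized multiplicities mean combinatorially for edge ideals. For a graph $G$ they related $j(I(G))$ to the volume of the edge polytope and to the multiplicity of the edge subring. They gave general bounds, and exact values for classes such as unicyclic, bicyclic and complete multipartite graphs. Volumes and Ehrhart polynomials of edge polytopes do have a general combinatorial theory, due to Postnikov \cite{Pos} and K\'alm\'an and Postnikov \cite{KP}. However, it concerns bipartite graphs, for which $j(I(G))=0$. In this paper we compute $j(I(G))$, together with all the $c_i(I(G))$, for every graph.

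Let $G$ be a graph on the nodes $V=\{1,\dots,n\}$. We allow loops, so $I(G)$ is an arbitrary ideal generated by quadratic monomials. For $U\subset V$ let $\nu(U)$ be the fractional matching number of the subgraph induced on $U$, and let $\delta(U)=|U|-2\nu(U)$. We prove (Theorem~\ref{T:mult}) that
\begin{equation}\label{e:intro1}
\sum_{i=0}^n c_i(I(G))\,x^i=\sum_{U\subset V}(x-1)^{\delta(U)},
\qquad\text{in particular}\qquad
j(I(G))=\sum_{U\subset V}(-1)^{\delta(U)}.
\end{equation}
We also remove all cancellation. Among the sets of nodes that can be partitioned into edges and cycles, exactly $c_i(I(G))$ have $i$ active nodes, in the sense of Definition~\ref{D:active}. Both statements come from our main result (Theorem~\ref{T:main}). When $\nu$ and $\delta$ are extended to node capacities $b\in\N^n$, it reads
\begin{equation}\label{e:intro2}
\sum_{b\in\N^n}t^{\nu(b)}u^{\delta(b)}
=\frac{1}{(1-t)^n}\sum_{U\subset V}t^{\nu(U)}\Big(\frac{u-t}{1-u}\Big)^{\delta(U)}.
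\end{equation}
The multiplicity sequence is the leading behavior of this identity at $t=u=1$. The full identity gives the Hilbert function of the integral closure of every power of $I(G)$ and the Ehrhart polynomial of the edge polytope (Theorem~\ref{T:hilbert}). As applications, we compute the multiplicity of the Rees algebra of the edge ideal of any simple graph (Proposition~\ref{P:rees}), find normal edge subrings whose $h$-vectors are not log-concave (Example~\ref{ex:nonlc}), and show that computing $j(I(G))$ is $\#\mathrm P$-complete (Proposition~\ref{P:hard}). Our method does not treat general hypergraphs, and it determines the $\eps$-multiplicity only up to a factor $2n-2$ (Proposition~\ref{P:eps}).

Several ingredients have antecedents. The polynomial in \eqref{e:intro1} is the interlace polynomial \cite{ABS,BH} of the delta-matroid of a generic symmetric matrix supported on $G$. Activity expansions of such polynomials, modeled on those of Tutte and Crapo, are due to Morse \cite{Mor}, and Section~\ref{S:act} is a self-contained version of that idea. Interlace polynomials also arise as intersection numbers on the type $B$ permutohedral variety \cite{EFLS}. Our use of valuations follows a standard technique for matroid polytopes \cite{AFR}. For bipartite graphs, the volume of the edge polytope is known to be a beta invariant \cite{FM}, and perfectly matchable sets give its $h^*$-polynomial when each side has a node adjacent to the whole other side \cite{OT,DK}. Earlier work on Ehrhart series of non-bipartite edge polytopes includes \cite{OH2,Mat}. Finally, Euler characteristics of quadrics in a torus are computed from ranks of submatrices in \cite{CHKO,Old}. Combined with Kouchnirenko's theorem, that method offers another route to the second formula in \eqref{e:intro1}, and it is what suggested this formula to us.

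Sections~\ref{S:seq} and \ref{S:frac} contain preliminaries on multiplicities and on fractional matchings. We prove \eqref{e:intro2} in Section~\ref{S:main} and put it in subtraction-free form in Section~\ref{S:act}. Section~\ref{S:mult} is devoted to the multiplicity sequence, Section~\ref{S:hilb} to powers and edge polytopes, Section~\ref{S:rees} to Rees algebras and complexity, and Section~\ref{S:eps} to the $\eps$-multiplicity.

\section{The multiplicity sequence}\label{S:seq}

Let $I$ be a proper ideal in a Noetherian local ring $(R,\m)$ of dimension $n$, and let $\lambda$ denote length. The function
\begin{equation}\label{e:H}
H(p,q)=\sum_{r=0}^{p}\sum_{s=0}^{q}
\lambda\left(\frac{\m^rI^s+I^{s+1}}{\m^{r+1}I^s+I^{s+1}}\right)
\end{equation}
agrees with a polynomial of total degree $n$ when $p$ and $q$ are both large. Write its part of degree $n$ as
\begin{equation}\label{e:top}
\sum_{i=0}^n\frac{c_i(I)}{i!\,(n-i)!}\,p^iq^{n-i}.
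\end{equation}
The non-negative integers $c_0(I),\dots,c_n(I)$ form the \emph{multiplicity sequence} of $I$, and $c_0(I)=j(I)$; see \cite{AM2}. Some authors index the sequence in the opposite order.

From now on $S=k[x_1,\dots,x_n]$ for an arbitrary field $k$, and $R$ is the localization of $S$ at $(x_1,\dots,x_n)$. A \emph{graph} may have loops and isolated nodes, but no multiple edges. It is \emph{simple} if it has no loops. Let $G$ be a graph with node set $V=\{1,\dots,n\}$ and edge set $E$. To an edge $e=ij$ we attach the vector $a_e=\be_i+\be_j\in\Z^n$, so a loop at $i$ gives $2\be_i$. The \emph{edge ideal} $I(G)$, in $S$ or in $R$, is generated by the monomials $x^{a_e}$, and the \emph{edge subring} $k[G]$ is the $k$-algebra they generate. The \emph{edge polytope} $F(G)$ is the convex hull of the $a_e$. The \emph{edge cone} $C(G)$ is the cone they generate, with $C(G)=\{0\}$ if $E$ is empty.

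We write $\vol$ for Euclidean volume and $\Vol$ for normalized lattice volume. By \cite[Theorem 3.2]{JM}, see also \cite[Corollary 5.1]{ASV},
\begin{equation}\label{e:JM}
j(I(G))=\Vol_n\big(\operatorname{conv}(F(G)\cup\{0\})\big)=2\Vol_{n-1}(F(G)).
\end{equation}

\section{Fractional matchings and edge cones}\label{S:frac}

For $z\in\R^n_{\ge0}$ put $|z|=z_1+\dots+z_n$. A \emph{fractional matching} with capacities $z$ is a vector $y\in\R^E_{\geq0}$ such that $\sum y_ea_e\le z$ coordinatewise. Let $\nu(z)=\nu_G(z)$ be the largest possible value of $\sum y_e$. Equivalently,
\begin{equation}\label{e:nu}
2\nu(z)=\max\{|c| \ :\ c\in C(G),\ c\le z\}.
\end{equation}
The \emph{deficiency} of $z$ is $\delta(z)=|z|-2\nu(z)$. It is non-negative and vanishes exactly on $C(G)$. By linear programming duality, $\nu$ is the minimum of finitely many linear forms. For $U\subset V$ we write $\nu(U)$ and $\delta(U)$ for the values at the indicator vector of $U$.

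A set $W\subset V$ is \emph{2-matchable} if it is a disjoint union of node sets of edges and cycles of $G$. Here a loop is a cycle of length one, and the empty set is 2-matchable. Let $\cM(G)$ be the family of 2-matchable sets. Let $A$ be the symmetric $n\times n$ matrix whose entries $A_{ij}=A_{ji}$ are independent indeterminates over $\Q$ for $ij\in E$, and zero otherwise. Its principal submatrix on $U$ is denoted by $A[U]$. The next lemma is classical, and we include a proof to cover loops.

\begin{lem}\label{L:rank}
For every $b\in\N^n$ the number $2\nu(b)$ is an integer. For every $U\subset V$,
$$2\nu(U)=\max\{|W| \ :\ W\subset U,\ W\in\cM(G)\}=\rank A[U].$$
Thus $\delta(U)$ is the nullity of $A[U]$, and $\delta(U)=0$ if and only if $U\in\cM(G)$.
\end{lem}

\begin{proof}
Consider the non-negative matrices $Y$ that vanish wherever $A$ does, and whose $i$-th row sum and $i$-th column sum are at most $b_i$ for all $i$. The symmetric ones correspond to fractional matchings, with $Y_{ij}=y_{ij}$ for $i\neq j$ and $Y_{ii}=2y_{ii}$. Since we may replace $Y$ by $(Y+Y^{\mathsf T})/2$, the largest sum of entries of such a matrix is $2\nu(b)$. By total unimodularity of bipartite incidence matrices, this maximum is attained at an integer matrix.

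If $b$ is the indicator vector of $U$, an integer matrix $Y$ describes a disjoint union of directed cycles and directed paths in $U$. A path with $r$ arcs contains disjoint edges that cover at least $r$ nodes. Hence $U$ has a 2-matchable subset of size at least $2\nu(U)$. Conversely, a 2-matchable set $W\subset U$ gives an admissible permutation matrix on $W$, so $|W|\le2\nu(U)$.

In the expansion of $\det A[W]$, permutations that give the same nonzero monomial have the same cycles up to orientation, hence the same sign. So $\det A[W]\ne0$ if and only if $W\in\cM(G)$. Finally, the rank of a symmetric matrix is the largest size of a nonsingular principal submatrix.
\end{proof}

We denote the indicator function of a set $C\subset\R^n$ by $[C]$.

\begin{lem}\label{L:val}
Let $G_1,\dots,G_r$ be graphs on $V$ and let $m_1,\dots,m_r$ be integers with $\sum m_l[C(G_l)]=0$. Then
$$\sum_{l=1}^r m_l\,\varphi(\nu_{G_l}(z))=0$$
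for every $z\in\R^n_{\ge0}$ and every function $\varphi$ from $\R$ to an abelian group.
\end{lem}

\begin{proof}
For $\rho\in\R$ let $K_\rho$ be the polytope $\{c : 0\le c\le z,\ |c|\ge2\rho\}$. By \eqref{e:nu}, $C(G_l)\cap K_\rho$ is non-empty exactly when $\nu_{G_l}(z)\ge\rho$. The Euler characteristic is a linear functional on the span of the indicator functions of polytopes, with value $1$ on each non-empty polytope \cite[Section I.7]{Bar}. Apply it to $\sum m_l[C(G_l)\cap K_\rho]=0$. We find that the $m_l$ with $\nu_{G_l}(z)\ge\rho$ add up to zero. As this holds for all $\rho$, so do the $m_l$ with $\nu_{G_l}(z)=\rho$.
\end{proof}

\section{The deficiency series of a graph}\label{S:main}

Define
$$B_G(t,u)=\sum_{b\in\N^n}t^{\nu(b)}u^{\delta(b)},\qquad
\Phi_G(t,w)=\sum_{U\subset V}t^{\nu(U)}w^{\delta(U)}.$$
We call $B_G$ the \emph{deficiency series} of $G$. Since $2\nu(b)+\delta(b)=|b|$, it is a well defined element of $\Z[[t^{1/2},u]]$, and it converges for $0\le t,u<1$.

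\begin{thm}\label{T:main}
For every graph $G$ on $n$ nodes,
$$(1-t)^nB_G(t,u)=\Phi_G\Big(t,\frac{u-t}{1-u}\Big).$$
\end{thm}

\begin{proof}
Put $w=(u-t)/(1-u)$, so that
\begin{equation}\label{e:w}
1+w=\frac{1-t}{1-u},\qquad t+w=\frac{u(1-t)}{1-u}.
\end{equation}
Write $\tilde B_G=(1-t)^nB_G$ and $\Phi_G=\Phi_G(t,w)$, and call $G$ \emph{good} if $\tilde B_G=\Phi_G$. The term of $B_G$ indexed by $b$ depends on $G$ only through $\nu_G(b)$, and likewise for $\Phi_G$. Applying Lemma~\ref{L:val} term by term gives the following principle.
\begin{itemize}
\item[$(*)$] If $[C(G)]$ is an integer combination of functions $[C(G')]$ with each $G'$ a good graph on $V$, then $G$ is good.
\end{itemize}

We argue by induction on $n$. For $n=0$ both sides are $1$. For a single node without a loop, $\tilde B_G=(1-t)/(1-u)=1+w=\Phi_G$. For a single node with a loop, $\tilde B_G=(1-t)/(1-t^{1/2})=1+t^{1/2}=\Phi_G$. Now let $n\ge2$.

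\smallskip
\emph{Step 1: disconnected graphs.} The functions $\nu$ and $\delta$ are additive over connected components. Hence $\tilde B_G$ and $\Phi_G$ are multiplicative, and a disconnected graph is good by induction.

\smallskip
\emph{Step 2: graphs with a leaf.} Suppose that the only edge containing $i$ is $ij$, where $j\neq i$. Given $b\in\N^n$, let $\mu=\min(b_i,b_j)$, and obtain $b'$ from $b$ by deleting the $i$-th coordinate and lowering the $j$-th by $\mu$. In any fractional matching $y$ we may raise $y_{ij}$ to $\mu$. The capacity constraint at $j$ can then be restored by lowering the other weights at $j$ by no greater total amount. Therefore
\begin{equation}\label{e:leaf}
\nu_G(b)=\mu+\nu_{G-i}(b'),\qquad \delta_G(b)=b_i-\mu+\delta_{G-i}(b').
\end{equation}
The vectors with $b_i\le b_j$ are parametrized by arbitrary $\mu\ge0$ and $b'$. Those with $b_i>b_j$ are parametrized by $\mu\geq0$, the difference $b_i-b_j\ge1$, and $b'$ with $b'_j=0$. Thus
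$$B_G=\frac1{1-t}\Big(B_{G-i}+\frac{u}{1-u}B_{G-i-j}\Big),$$
which by \eqref{e:w} says that $\tilde B_G=\tilde B_{G-i}+(t+w)\tilde B_{G-i-j}$. Next we sort the subsets $U$, again using \eqref{e:leaf}. Those not containing $i$ contribute $\Phi_{G-i}$ to $\Phi_G$. Those containing $i$ and $j$ contribute $t\,\Phi_{G-i-j}$. Those containing $i$ but not $j$ contribute $w\,\Phi_{G-i-j}$. So $\tilde B$ and $\Phi$ satisfy the same recursion, and $G$ is good by induction.

\smallskip
\emph{Step 3: odd cycles.} Let $G$ be the cycle $1,2,\dots,n$ with $n\ge3$ odd, and let $G^\circ$ be $G$ with a loop added at $1$. Split the edges of $G^\circ$ into
$$E^+=\{11,\ 23,\ 45,\ \dots,\ (n-1)n\},\qquad E^-=\{12,\ 34,\ \dots,\ (n-2)(n-1),\ n1\}.$$
The edge vectors of $G$ are linearly independent. Hence $\sum_{E^+}a_e=\sum_{E^-}a_e$ is, up to scaling, the only linear relation among those of $G^\circ$.

Take a point $c=\sum y_ea_e$ of $C(G^\circ)$ with $y\ge0$. Let $T_0\neq\emptyset$ be the set of $e\in E^+$ at which $y$ attains its minimum over $E^+$. Every other representation of $c$ arises by subtracting a constant from $y$ on $E^+$ and adding it on $E^-$. So for $T\subset E^+$ we have $c\in C(G^\circ-T)$ if and only if $T\subset T_0$. This proves the first of the following identities, and the second is proved in the same way:
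$$\sum_{T\subset E^+}(-1)^{|T|}[C(G^\circ-T)]=0,\qquad
\sum_{T\subset E^-}(-1)^{|T|}[C(G^\circ-T)]=0.$$
When we subtract them, the terms with $T=\emptyset$ cancel. The term with $T=\{11\}$ is $-[C(G)]$. Every other $T$ contains an edge of the cycle, so $G^\circ-T$ is disconnected or is a path with at most one loop. Such a graph is good by Steps 1 and 2. By $(*)$, $G$ is good.

\smallskip
\emph{Step 4: all graphs.} By Step 1 we may assume that $G$ has an edge. Triangulate $F(G)$ using only its vertices, and take the cones over the simplices. Inclusion--exclusion over the maximal cones writes $[C(G)]$ as an integer combination of functions $[C(G')]$, where each $G'$ is a graph on $V$ with linearly independent edge vectors. In particular, $G'$ has at most $n$ edges. If it is connected and has no leaf, then counting degrees shows that it is a cycle, and this cycle is odd by linear independence. So each $G'$ is good by Steps 1--3, and $(*)$ completes the proof.
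\end{proof}

\section{The deficiency series and activities}\label{S:act}

We now group the $2^n$ terms of $\Phi_G$ so that no signs remain. The symbol $\sd$ denotes symmetric difference.

\begin{df}\label{D:active}
Let $W\in\cM(G)$. A node $v\in V$ is \emph{active} for $W$ if neither $W\sd\{v\}$ nor any of the sets $W\sd\{i,v\}$ with $i<v$ is 2-matchable. Let $\Act(W)$ be the set of active nodes, and put
$$a(W)=|\Act(W)|,\qquad \iota(W)=|\Act(W)\cap W|.$$
\end{df}

\begin{thm}\label{T:positive}
For every graph $G$ on $n$ nodes,
$$B_G(t,u)=\sum_{W\in\cM(G)}\frac{t^{|W|/2-\iota(W)}\,u^{\iota(W)}}{(1-t)^{n-a(W)}(1-u)^{a(W)}}.$$
\end{thm}

\begin{proof}
By Lemma~\ref{L:intervals} below, each subset of $V$ is uniquely $W\sd T$ with $W\in\cM(G)$ and $T\subset\Act(W)$, and it has deficiency $|T|$. It follows that $\nu(W\sd T)=|W|/2-|T\cap W|$. Summing over $T$ gives
\begin{equation}\label{e:Phi}
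\Phi_G(t,w)=\sum_{W\in\cM(G)}t^{|W|/2-\iota(W)}(t+w)^{\iota(W)}(1+w)^{a(W)-\iota(W)}.
\end{equation}
Now apply Theorem~\ref{T:main} and \eqref{e:w}.
\end{proof}

\begin{lem}\label{L:intervals}
For every $U\subset V$ there is exactly one $W\in\cM(G)$ with $U\sd W\subset\Act(W)$. It satisfies $\delta(U)=|U\sd W|$.
\end{lem}

\begin{proof}
We work over the field generated by the entries of $A$. Fix $W\in\cM(G)$. Define linear forms in $\xi=(\xi_1,\dots,\xi_n)$ by
$$(f_v,g_v)=\big(\xi_v,(A\xi)_v\big)\ \text{ for } v\notin W,\qquad
(f_v,g_v)=\big((A\xi)_v,\xi_v\big)\ \text{ for } v\in W.$$
For $T\subset V$, the common kernel of the $g_v$ with $v\in T$ and the $f_v$ with $v\notin T$ is isomorphic to $\ker A[W\sd T]$. Taking $T=\emptyset$ shows that $f_1,\dots,f_n$ is a basis of the linear forms. Write $g_v=\sum_iM_{vi}f_i$. Computing the same kernel in the coordinates $f_i$ and using Lemma~\ref{L:rank}, we obtain
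\begin{equation}\label{e:pivot}
\delta(W\sd T)=\dim\ker M[T].
\end{equation}
Put $\sigma_v=-1$ for $v\in W$ and $\sigma_v=1$ otherwise. The symmetry of $A$ says that $\sum_v\sigma_v\big(f_v(\xi)g_v(\xi')-g_v(\xi)f_v(\xi')\big)=0$ for all $\xi,\xi'$. Hence $\sigma_vM_{vi}=\sigma_iM_{iv}$. Apply \eqref{e:pivot} to $T=\{v\}$ and $T=\{i,v\}$. It shows that
\begin{equation}\label{e:row}
v\in\Act(W)\quad\Longleftrightarrow\quad M_{vi}=M_{iv}=0\ \text{ for all } i\le v.
\end{equation}
In particular, if $T\subset\Act(W)$ then $M[T]=0$, so $\delta(W\sd T)=|T|$.

Now fix $U$, and let $\omega(W)=\sum_{v\in U\sd W}2^v$. If $W$ minimizes $\omega$ on $\cM(G)$, then every $v\in U\sd W$ is active for $W$. Indeed, $\omega$ is smaller at $W\sd\{v\}$ and at each $W\sd\{i,v\}$ with $i<v$. This proves existence.

For uniqueness, suppose that $U\sd W\subset\Act(W)$, and let $W'\ne W$ be 2-matchable. Let $v$ be the largest element of $W\sd W'$. By \eqref{e:pivot} the matrix $M[W\sd W']$ is nonsingular, so its row $v$ is nonzero. By \eqref{e:row}, $v$ is not active for $W$. Thus $v\notin U\sd W$ and $v\in U\sd W'$, while these two sets agree above $v$. Hence $\omega(W)<\omega(W')$, so $W$ is the unique minimizer of $\omega$.
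\end{proof}

\section{The multiplicity sequence of edge ideals}\label{S:mult}

\begin{thm}\label{T:mult}
For every graph $G$,
$$\sum_{i=0}^nc_i(I(G))\,x^i=\sum_{U\subset V}(x-1)^{\delta(U)}=\sum_{W\in\cM(G)}x^{a(W)}.$$
Thus, for any numbering of the nodes, $c_i(I(G))$ is the number of 2-matchable sets with exactly $i$ active nodes.
\end{thm}

\begin{proof}
The second equality is \eqref{e:Phi} with $t=1$ and $w=x-1$. For the first, let $I=I(G)$, and for $b\in\N^n$ let $o(b)$ be the largest $s$ with $x^b\in I^s$. Rounding down an optimal fractional matching shows that
\begin{equation}\label{e:round}
\nu(b)-|E|\le o(b)\le\nu(b).
\end{equation}
As $I$ is generated in degree two, the quotient in \eqref{e:H} has a basis consisting of the monomials $x^b$ with $o(b)=s$ and $|b|=2s+r$. Therefore
$$H(p,q)=\#\{b\in\N^n \ :\ |b|-2o(b)\le p,\ o(b)\le q\}.$$
The set $\Omega(p,q)=\{z\in\R^n_{\geq0} : \delta(z)\le p,\ \nu(z)\le q\}$ is a finite union of polytopes. Let $p,q$ be positive integers and let $N$ be large. By \eqref{e:round}, $H(Np,Nq)$ lies between the numbers of lattice points in $(N-2|E|)\,\Omega(p,q)$ and in $(N+|E|)\,\Omega(p,q)$. Dividing by $N^n$ and passing to the limit, we see that $\vol_n\Omega(p,q)$ equals \eqref{e:top}. By homogeneity and monotonicity this holds for all real $p,q>0$. For $x>0$, Fubini's theorem now gives
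\begin{align*}
\int_{\R^n_{\ge0}}\exp\big(-x\nu(z)-\delta(z)\big)\,dz
&=x\int_0^\infty\!\!\int_0^\infty \exp(-p-xq)\,\vol_n\Omega(p,q)\,dp\,dq\\
&=x^{-n}\sum_{i=0}^nc_i(I)\,x^i.
\end{align*}

We evaluate the same integral with Theorem~\ref{T:main}. Put $t=\exp(-hx)$ and $u=\exp(-h)$ for $h>0$. Then $h^nB_G(t,u)$ is a Riemann sum of mesh $h$ for the integral. It converges to the integral as $h\to0$, because the integrand is continuous and decays exponentially in $|z|$. At the same time $h/(1-t)\to1/x$ and $(u-t)/(1-u)\to x-1$. So the integral also equals $x^{-n}\sum_U(x-1)^{\delta(U)}$.
\end{proof}

\begin{cor}\label{C:j}
The $j$-multiplicity of $I(G)$ is the number of 2-matchable sets with no active node. Moreover, for $n\geq1$,
$$j(I(G))=\sum_{U\subset V}(-1)^{\delta(U)},\qquad
\Vol_{n-1}(F(G))=\sum_{U\subset V,\ \nu(U)\notin\Z}(-1)^{|U|-1}.$$
\end{cor}

\begin{proof}
Set $x=0$ in Theorem~\ref{T:mult}. For the last formula, subtract $\sum_U(-1)^{|U|}=0$ and use \eqref{e:JM}, noting that $\delta(U)\equiv|U|\pmod 2$ exactly when $\nu(U)\in\Z$.
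\end{proof}

\begin{ex}
The 2-matchable sets of a triangle are $\emptyset,12,13,23,123$. The first three have $1$ as their only active node, and the last two have no active node. So $c_0=2$ and $c_1=3$.

In the complete graph $K_n$, single nodes have deficiency $1$ and all other sets have deficiency $0$. So $c_0=2^n-2n$ and $c_1=n$. The value of $c_0$ agrees with \cite[Example 3.3]{ASV}.

In the Petersen graph, the sets with $\nu(U)\notin\Z$ are the $12$ pentagons, the $30$ complements of paths on three nodes, and the $10$ complements of single nodes. Hence its edge polytope has normalized volume $52$, and $j(I(G))=104$.
\end{ex}

\begin{rem}
Let $G$ be bipartite with sides $L$ and $L'$. Consider the matroid on $L\cup L'$ represented by the columns of $(\,\mathrm{Id}\mid A_{L,L'})$. For $X\subset L$ and $Y\subset L'$, the set $(L\setminus X)\cup Y$ has corank $|X|-\nu(X\cup Y)$ and nullity $|Y|-\nu(X\cup Y)$. These add up to $\delta(X\cup Y)$. Hence $\sum_i c_i(I(G))x^i$ is the diagonal $T(x,x)$ of the Tutte polynomial of this transversal matroid.
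\end{rem}

\section{Powers of edge ideals and edge polytopes}\label{S:hilb}

Let $\mc{r}{s}$ be the coefficient of $x^s$ in $(1-x)^{-r}$. It is zero unless $s\in\N$. By Theorem~\ref{T:positive}, the number of $b\in\N^n$ with $\nu(b)=\rho$ and $\delta(b)=d$ is
$$N_G(\rho,d)=\sum_{W\in\cM(G)}\mc{n-a(W)}{\rho-|W|/2+\iota(W)}\mc{a(W)}{d-\iota(W)}.$$

\begin{thm}\label{T:hilbert}
Let $G$ be a graph on $n$ nodes with at least one edge.
\begin{enumerate}
\item[(a)] For all $r\geq1$ and $m\ge0$, the integral closure of $I(G)^r$ satisfies
$$\dim_k\big(S/\overline{I(G)^r}\,\big)_m=\sum_{l=0}^{2r-1}N_G(l/2,\,m-l).$$
\item[(b)] For all $r\ge0$,
$$\#\big(rF(G)\cap\Z^n\big)=\sum_{W\in\cM(G),\ \iota(W)=0}\mc{n-a(W)}{r-|W|/2}.$$
\item[(c)] The Ehrhart series of $F(G)$ is
$$\frac1{(1-t)^n}\sum_{U\subset V,\ \nu(U)\in\Z}(-1)^{|U|}\,t^{|U|-\nu(U)}.$$
\end{enumerate}
\end{thm}

\begin{proof}
A monomial $x^b$ lies in $\overline{I(G)^r}$ if and only if $b$ lies in the Newton polyhedron $rF(G)+\R^n_{\ge0}$, that is, $\nu(b)\ge r$. This gives (a). The lattice points of $rF(G)$ are the $b$ with $\delta(b)=0$ and $\nu(b)=r$. Their number is $N_G(r,0)$, which gives (b). The Ehrhart series therefore consists of the terms of $B_G(t,0)=(1-t)^{-n}\Phi_G(t,-t)$ with integer exponent, which gives (c).
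\end{proof}

\begin{rem}\label{R:occ}
A simple graph satisfies the \emph{odd cycle condition} if any two disjoint odd cycles are joined by an edge. A connected graph with this property has a normal edge subring \cite{OH1,SVV}. If $G$ satisfies the condition, then so does the cone $\hat G$ of the next section, whose edge subring is the Rees algebra of $I(G)$. For such graphs, which include all bipartite graphs, part (a) therefore gives the Hilbert function of every ordinary power $I(G)^r$.
\end{rem}

\section{The $j$-multiplicity of cones and Rees algebras}\label{S:rees}

In this section $G$ is simple. The \emph{cone} $\hat G$ is obtained by adding a node $0$ adjacent to all nodes of $G$. The substitution $x_i\mapsto x_0x_i$, $T\mapsto x_0^{-2}$ identifies the Rees algebra $S[I(G)T]$ with $k[\hat G]$. We give this algebra its standard grading. For non-empty $U\subset V$ we have
\begin{equation}\label{e:cone}
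\delta_{\hat G}(U\cup\{0\})=\max(\delta_G(U)-1,\,0).
\end{equation}
Indeed, adding a node raises $\nu$ by at most $1$, which gives one inequality. For the other, take a largest 2-matchable subset of $U$. If it misses a node of $U$, match that node to $0$. If it is all of $U$, insert $0$ into one of its edges or cycles to form a longer cycle.

\begin{prop}\label{P:rees}
Let $G$ be a simple graph with at least one edge. Then the Rees algebra of $I(G)$ has multiplicity $|\cM(G)|-1$, and the $h^*$-polynomial of $F(\hat G)$ is
$$-t+\sum_{W\in\cM(G)}t^{\lceil|W|/2\rceil}.$$
If $G$ satisfies the odd cycle condition, this is also the $h$-polynomial of the Rees algebra.
\end{prop}

\begin{proof}
In $\Phi_{\hat G}(t,-t)$ pair the terms of $U$ and $U\cup\{0\}$ for $U\subset V$. By \eqref{e:cone}, they cancel if $\delta(U)>0$, and they add up to $t^{|U|/2}+t^{(|U|+1)/2}$ if $U$ is non-empty and 2-matchable. For $U=\emptyset$ they add up to $1-t$. The graph $\hat G$ is connected and not bipartite, so $\dim F(\hat G)=n$. Taking the terms with integer exponent thus gives the $h^*$-polynomial. Setting $t=1$ gives $j(I(\hat G))=2(|\cM(G)|-1)$, and this is twice the multiplicity of $k[\hat G]$ by \cite[Theorem 7.2]{ASV}.

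The edge vectors of $\hat G$ generate the lattice of all integer vectors with even coordinate sum. So if $k[\hat G]$ is normal, it is the Ehrhart ring of $F(\hat G)$. Remark~\ref{R:occ} now gives the last statement.
\end{proof}

The $h$-vectors of normal standard graded toric rings were recently shown not to be log-concave in general \cite{HKN}, and not even unimodal \cite{Fer}. Log-concavity already fails for edge subrings of chordal graphs, and by an arbitrarily large factor.

\begin{ex}\label{ex:nonlc}
Let $G$ be a triangle with $N$ paths of length two attached at each corner. It has $6N+3$ nodes and only one cycle, so $k[\hat G]$ is normal. Let $h_i$ be the entries of its $h$-vector. We list the 2-matchable sets of $G$ by the nodes they omit.

A corner that is not covered from within the triangle is either omitted, or matched into one of its $N$ paths, whose end is then omitted. This gives $N+1$ choices, each omitting one node. The number of such corners is $0$, $1$ or $3$. On each remaining path the two outer nodes are both kept or both omitted. Thus one set omits no node, $3(N+1)$ sets omit one node, $3N$ omit two, and at least $(N+1)^3$ omit three. By Proposition~\ref{P:rees},
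$$h_{3N+2}=1,\qquad h_{3N+1}=6N+3,\qquad h_{3N}\ge(N+1)^3.$$
Therefore $h_{3N}h_{3N+2}/h_{3N+1}^2>(N+1)/36$.
\end{ex}

Cones also show that no formula for $j(I(G))$ can be evaluated in polynomial time, unless this is possible for every problem in $\#\mathrm P$.

\begin{prop}\label{P:hard}
Computing $j(I(G))$ for simple graphs is $\#\mathrm P$-complete under polynomial-time Turing reductions.
\end{prop}

\begin{proof}
By the proof of Lemma~\ref{L:rank}, testing whether a set is 2-matchable is a bipartite matching problem. So the problem lies in $\#\mathrm P$ by Corollary~\ref{C:j}.

For hardness, let $n_d$ be the number of $U\subset V$ with $\delta(U)=d$, and let $G_r$ be the $r$-fold cone over $G$. Corollary~\ref{C:j} and \eqref{e:cone} give
$$j(I(G_r))+2r=\sum_{d=0}^nn_d\,\psi_d(r),\qquad \psi_d(r)=\sum_{i=0}^r\binom ri(-1)^{\max(d-i,0)},$$
where $2r$ corrects for the sets consisting of a single new node. Here $\psi_0(r)=2^r$, and for $d\geq1$ the difference $\psi_d-\psi_0$ is a polynomial of degree exactly $d-1$. The $n$-th finite difference of $2^r$ is nonzero, so $\psi_0,\dots,\psi_n$ are linearly independent on $\{0,\dots,n\}$. Hence the numbers $j(I(G_r))$ for $r\le n$ determine all the $n_d$ in polynomial time.

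Let $\alpha$ be the independence number of $G$. If $W$ is a largest 2-matchable subset of $U$, then $U\setminus W$ is independent, so $\delta(U)\le\alpha$. If equality holds, then every node of $W$ has a neighbor in $U\setminus W$. This forces $W=\emptyset$: otherwise $W$ splits into edges and odd cycles, and any one of these could be used to enlarge $W$ by one or two such neighbors. So the last nonzero $n_d$ is the number of maximum independent sets of $G$. Computing this number is $\#\mathrm P$-hard \cite{PB}.
\end{proof}

\section{The $\eps$-multiplicity of edge ideals}\label{S:eps}

Let $P=F(G)+\R^n_{\ge0}$, and let $\hat P$ be the convex set of all $z$ such that $z+\R\be_v$ meets $P$ for every node $v$. By \cite[Theorem 5.1]{JM}, the $\eps$-multiplicity of $I(G)$ is $\Vol_n(\hat P\setminus P)$. Theorem~\ref{T:main} does not compute this volume, but Corollary~\ref{C:j} determines it up to a linear factor.

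\begin{prop}\label{P:eps}
For every simple graph $G$ on $n\ge3$ nodes,
$$\frac{j(I(G))}{2n-2}\le\eps(I(G))\le j(I(G)).$$
\end{prop}

\begin{proof}
The upper bound holds for all ideals \cite{UV}. For the lower bound we may assume $j(I(G))\neq0$. Then some $n$ edge vectors form a basis of $\R^n$. These edges form a spanning subgraph in which every component has exactly one cycle, of odd length. Give the edges on these cycles weight $y_e=1$ and the other edges of the subgraph weight $y_e=2$. Put $z=\sum y_ea_e$ and $\kappa=1+\sum y_e\le2n-2$.

Given a node $v$, walk from $v$ to the cycle in its component, around the cycle, and back to $v$. The alternating sum of the edge vectors along this walk is $2\be_v$, and $a_e$ occurs in it with a coefficient of absolute value at most $y_e$. Hence $(z+2\be_v)/\kappa\in F(G)$ for all $v$, so $z/\kappa\in\hat P$. The pyramid with base $F(G)$ and apex $z/\kappa$ therefore lies in $\hat P$. Since $|z/\kappa|=2-2/\kappa$, it meets $P$ only in its base, and by \eqref{e:JM} its normalized volume is $j(I(G))/\kappa$.
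\end{proof}

\begin{rem}
The lower bound has the right order, since $\eps=j/(n+1)$ for odd cycles \cite[Proposition 10.4]{ASV}. The upper bound is asymptotically attained by $K_n$. Here $\hat P=\{z\ge0 : |z|-\max z\ge1\}$ and $C(K_n)=\{z\ge0 : 2\max z\le|z|\}$, and $P$ agrees with $\hat P$ outside this cone. Hence
$$\eps(I(K_n))=\int_{C(K_n)}\big(\exp(-|z|/2)-\exp(\max z-|z|)\big)\,dz.$$
The first term contributes $j(I(K_n))$. For the second, restrict to $z_1\ge\dots\ge z_n$ and use the coordinates $g_l=z_l-z_{l+1}$, with $z_{n+1}=0$. Then $|z|-\max z=\sum(l-1)g_l$, and the cone is given by $g\geq0$ and $g_1\le\sum_{l\ge3}(l-2)g_l$. Integrating and multiplying by $n!$ gives
$$\eps(I(K_n))=2^n-2n-n\sum_{l=3}^n\frac{l-2}{l-1}.$$
For $n=4$ this is $10/3$, which corrects the value $8/3$ given by \cite[Proposition 10.3]{ASV}. The point $(\frac12,\frac12,\frac12,0)$ lies in $\hat P\setminus P$ but not in the pyramid used there.
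\end{rem}

\end{document}
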